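# Uniform Deflection Angles and Uniqueness of Einstein Rings for Spherically Symmetric Black Holes in Dark Matter Halos

Claude

*Autonomous unpublished manuscript*

## Abstract

Lensing by a black hole in a dark matter halo is usually computed from a truncated expansion, for one density profile and one choice of halo pressure. We treat the problem non-perturbatively in the static, spherically symmetric Einstein equations. For a halo of bound particles with a decreasing density profile, we obtain a single deflection formula that holds from the edge of the shadow to infinity. Its relative error is at most $45U$ for any velocity distribution, where $U$ is the depth of the halo potential. For arbitrary matter, we find the optimal bound on density and pressure that makes each higher-order Einstein ring unique. When the radial pressure is non-positive, this bound is $4\pi r^2(\rho+p_t)\le(13-2\sqrt{13})/24$. A sign condition on the Weyl curvature makes the primary ring unique. For the Beta, Burkert, Brownstein and Moore halos fitted to the Milky Way and M31, there is exactly one image of each order. The large effect previously reported for the Beta model is an artifact of the metric used, and the Moore model has the largest effect of the four.

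## 1 Introduction

Most of the mass of a galaxy lies in a dark matter halo, and most large galaxies have a supermassive black hole at the center. Light that passes the black hole must also cross the halo. Deflection angles, images and Einstein rings therefore carry information about both.

Following work of Pantig and Övgün [2], Liu, Qiao and Tao [1] studied this problem for the Beta, Burkert, Brownstein and Moore profiles. They used the metric of Xu et al. [3] and worked to first order, with impact parameters much larger than the black hole and much smaller than the halo. That metric is now known not to have the intended density as its source [4, 5].

Consistent treatments are available for particular stresses. Lensing by Einstein clusters, which have no radial pressure [6], is studied in [7–9]. Liu, Zhang and Jia [10] derived weak-field series for perfect fluids. Hassanabadi et al. [11] obtained the weak and strong deflection limits when $p_r=-\rho$. To our knowledge, no formula with a proved error covers all scattered rays and all admissible stresses.

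The number of images is a separate question. For thin lenses, Werner, An and Evans [12] proved that the Einstein ring is unique if the surface density stays below its interior mean. A central point mass can still give extra images of an off-axis source [13, 14]. In full general relativity, a photon sphere gives infinitely many images [15], which are governed by Perlick's exact lens equation [16]. Tsupko, Aratore and Perlick [17] assume one image per order in their theory of photon rings, and they note that this assumption can fail. Matter shells are known to make the deflection non-monotonic [18]. We know of no earlier sharp condition on the matter that restores uniqueness.

In this work we prove a uniform deflection formula (Theorem 1), an optimal uniqueness theorem for higher-order rings and images (Theorem 2), and a uniqueness theorem for the primary ring (Theorem 3). All three allow the source and the observer to lie at finite distances, including inside the halo.

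Section 2 describes the spacetime, and section 3 sets up the exact lens equation. Section 4 gives the deflection angles. Section 5 counts and locates the images and rings, and section 6 concludes. Appendix A constructs the examples that establish optimality. Units are such that $G=c=1$.

## 2 The Black Hole and Its Dark Matter Halo

Outside the horizon $r_H>0$ we write

$$ds^2=-N^2dt^2+\frac{dr^2}{1-2m/r}+r^2d\Omega^2, \tag{2.1}$$

with $N\in C^2$, $m\in C^1$, $N>0$ and $2m<r$. The matter has density $\rho$, radial pressure $p_r$ and tangential pressure $p_t$. Define

$$\mu=\frac mr,\qquad s=4\pi r^2\rho,\qquad P=4\pi r^2p_r,\qquad T=4\pi r^2p_t,\qquad \tau=s+T .$$

With a dot for $r\,d/dr$, the Einstein equations are

$$\dot\mu=s-\mu,\qquad \frac{\dot N}{N}=v\equiv\frac{\mu+P}{1-2\mu},\qquad \dot P=2T-(s+P)v. \tag{2.2}$$

We assume that $N\to0$ at the horizon, and that $N\to1$ and $\mu,P,\tau\to0$ at infinity. The total mass may diverge, as it does for the four profiles below.

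Theorems 2 and 3 are proved in this general setting. The deflection formula concerns a narrower class.

**Definition.** A *bound halo* around a black hole of mass $M$ is a solution of (2.2), with $m=M$ for $r\le4M$, that has the following properties.

- **(H1)** $\rho=\chi\bar\rho$, where $\bar\rho\ge0$ is continuous and non-increasing. The cutoff $\chi$ is continuous, vanishes for $r\le4M$, and obeys $0\le\chi\le1$ and $1-\chi\le8M/r$.
- **(H2)** $p_r,p_t\ge0$ and $p_r+2p_t\le(1-N^2)\rho$.
- **(H3)** $U\equiv4\pi\int_0^\infty\bar\rho\,r\,dr\le10^{-3}$.

The cutoff represents the capture of particles inside $4M$ [19]. An example is $\chi=\max(0,1-4M/r)$. Condition (H2) holds for every static collisionless distribution of bound particles, because a bound particle has local speed at most $\sqrt{1-N^2}$.

The four models are $\bar\rho=\rho_0f(x)$, with $x=r/h$, $k=\rho_0h^3$, and

| Model | $f(x)$ | $U/(4\pi k/h)$ |
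|---|---|---|
| Beta | $(1+x^2)^{-3/2}$ | $1$ |
| Burkert | $[(1+x)(1+x^2)]^{-1}$ | $\pi/4$ |
| Brownstein | $(1+x^3)^{-1}$ | $2\pi/(3\sqrt3)$ |
| Moore | $[x^{3/2}(1+x^{3/2})]^{-1}$ | $4\pi/(3\sqrt3)$ |

Let $M_{DM}(r)=4\pi\int_0^r\bar\rho\,r'^2dr'$ be the mass of the uncut profile. We also put

$$\nu=\frac Mr,\qquad\delta=\mu-\nu,\qquad\bar\delta=\frac{M_{DM}}r,\qquad A=\sqrt{1-2\mu},\qquad N^2=(1-2\nu)e^{-2\psi}.$$

**Lemma 1.** *In a bound halo, $\psi$ is non-negative and non-increasing, and it equals a constant $\psi_0\le4U$ for $r\le4M$. For $r\ge4M$,*

$$s\le2U,\qquad\delta\le\bar\delta\le U,\qquad\bar\delta\le\delta+8U\nu,\qquad\mu\le\tfrac14, \tag{2.3}$$

$$1-N^2\le2\nu+8U,\qquad T\le(\nu+4U)s,\qquad P\le8U\mu. \tag{2.4}$$

*In particular, $\tau\le3U$ and $P\le2U$ everywhere.*

*Proof.* Monotonicity of $\bar\rho$ gives $U\ge2\pi r^2\bar\rho(r)$, and clearly $M_{DM}\le Ur$. The cutoff removes a mass of at most $8MU$. Also $m\le M+2U(r-4M)\le r/4$. This proves (2.3).

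Next, $-\dot\psi=v-\nu/(1-2\nu)\ge0$, with equality for $r\le 4M$, and $\psi(\infty)=0$. By (2.2) and $P\le s$,

$$r\frac{d}{dr}\ln\frac NA=\frac{s+P}{1-2\mu}\le4s. \tag{2.5}$$

Integration from $4M$ to infinity gives $\psi_0\le4U$. The first bound in (2.4) follows, and (H2) gives the second. Finally,

$$\frac{d(rP)}{dr}\le P+2T\le(2\nu+8U)s,$$

so $rP\le2MU+8U(m-M)\le8Um$. ∎

Every density that satisfies (H1) and (H3) is realized by a bound halo. Indeed, take the Einstein cluster $P=0$, $T=sv/2$. The identity in (2.5) gives $N\le A$. Hence $v\le2\mu\le1-N^2$ for $r\ge4M$, which is (H2).

## 3 Theoretical Treatment

### 3.1 Gravitational deflection angle

Light rays are geodesics of the optical metric $d\ell^2+R^2d\phi^2$, where $R=r/N$ and $d\ell=dr/(NA)$. Set

$$\sigma=\frac{dR}{d\ell}=A(1-v)=\frac{1-3\mu-P}{A}.$$

Differentiating $A\sigma=1-3\mu-P$ gives $A\dot\sigma=-(2+v)\dot\mu-\dot P$. Since $R\,d\sigma/d\ell=A\dot\sigma$, equations (2.2) yield

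$$R\frac{d\sigma}{d\ell}=2(\tau_c-\tau),\qquad\tau_c(\mu,P)\equiv\mu+\frac{(\mu+P)^2}{2(1-2\mu)}. \tag{3.1}$$

We also have $\sigma^2=1-4\mu-2P+(\mu+P)v$. Therefore

$$\sigma^2-R\frac{d\sigma}{d\ell}=1-w,\qquad w\equiv6\mu+2P-2\tau=\frac6r\Big[m-\frac{4\pi}3r^3(\rho+p_t-p_r)\Big]. \tag{3.2}$$

Up to the sign convention, $w/(6r^2)$ is the Weyl scalar $\Psi_2$.

From now on we assume $\tau<1/2$. Where $\sigma=0$ we have $\tau_c=1/2$, so every critical point of $R$ is a strict minimum (compare [20]). As $R\to\infty$ at both ends, there is exactly one photon sphere, $r=r_c$. Put $b_c=R(r_c)$.

Outside the photon sphere we regard

$$Q=\frac1\sigma=\frac{\sqrt{1-2\mu}}{1-3\mu-P} \tag{3.3}$$

as a function of $R\in(b_c,\infty)$. By (3.1) and (3.2),

$$RQ'(R)=2Q^3(\tau-\tau_c)=(1-w)Q^3-Q. \tag{3.4}$$

A ray with impact parameter $b$ obeys $|d\phi|=b\,|d\ell|/(R\sqrt{R^2-b^2})$. The substitution $R=b\sec\xi$, which is also the starting point of [10], turns this into $Q\,|d\xi|$. The exact deflection angle is thus

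$$\alpha(b)=2\int_0^{\pi/2}\big[Q(b\sec\xi)-1\big]\,d\xi. \tag{3.5}$$

### 3.2 The lens equation and Einstein rings

Place the observer and the source outside the photon sphere, at optical radii $R_O$ and $R_S$. Let $R_1\le R_2$ be these two numbers in increasing order. A ray that crosses the photon sphere never turns, so all connecting rays stay outside it. They form one continuous family with two parts.

1. Rays without a turning point, with $b$ increasing from $0$ to $R_1$. They sweep the azimuth $\int_{R_1}^{R_2}Qb\,dR/(R\sqrt{R^2-b^2})$, which increases strictly with $b$. This part is absent if $R_1=R_2$.
2. Rays with a turning point, with $b$ decreasing from $R_1$ to $b_c$. They sweep

$$\Phi(b)=\sum_{i=O,S}\int_0^{\xi_i}Q(b\sec\xi)\,d\xi,\qquad\cos\xi_i=\frac b{R_i}. \tag{3.6}$$

Near the photon sphere $R-b_c=O((\ell-\ell_c)^2)$, so Fatou's lemma gives $\Phi\to\infty$ as $b\to b_c$. Every positive swept angle therefore occurs at least once. Differentiating (3.6) gives

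$$b\,\Phi'(b)=\sum_{i=O,S}\Big[\int_0^{\xi_i}RQ'\,d\xi-Q(R_i)\cot\xi_i\Big]. \tag{3.7}$$

Let $\phi_S\in[0,\pi]$ be the coordinate angle between source and observer. The exact lens equation [16] is $\Phi\equiv\pm\phi_S \pmod{2\pi}$, and an image appears at $\sin\theta=b/R_O$.

For $0<\phi_S<\pi$, each interval $(n\pi,(n+1)\pi)$ contains one admissible value of $\Phi$. The rays that sweep it are the *images of order $n$*. A ray with $\Phi=n\pi$ gives an *Einstein ring of order $n$*. The primary ring has $n=1$, and even $n$ corresponds to a source on the observer's side of the black hole.

## 4 Calculation of the Deflection Angles

### 4.1 A formula for all scattered rays

Let $\alpha_{\rm Sch}(b;M_s)$ be the exact Schwarzschild deflection angle [21] for the redshifted mass $M_s=Me^{\psi_0}$. In a bound halo $b_c=3\sqrt3M_s$; this redshift is familiar from [6]. Let

$$\alpha_{DM}(b)=\frac4b\int_0^{\pi/2}M_{DM}(b\sec\xi)\cos\xi\,d\xi. \tag{4.1}$$

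The integral is the mass of $\bar\rho$ inside a cylinder of radius $b$, so $\alpha_{DM}$ is the usual thin-lens angle. We show that the sum of these two known terms is uniformly accurate, even where the field is strong.

**Theorem 1.** *For every bound halo and every $b>b_c$,*

$$\big|\alpha(b)-\alpha_{\rm Sch}(b;M_s)-\alpha_{DM}(b)\big|\le45\,U\,\alpha(b). \tag{4.2}$$

*Proof.* Write $q(\mu)=\sqrt{1-2\mu}/(1-3\mu)=\sum q_n\mu^n$, with $q_0=1$ and $q_1=2$. The numbers $3^{-n}q_n$ are the partial sums of the Taylor series of $\sqrt{1-2\mu}$ at $\mu=1/3$. They decrease to $1/\sqrt3$, so $0<q_{n+1}\le3q_n$. On $[0,1/4]$ we then have

$$2\mu\le q-1,\qquad\mu q'\le4(q-1),\qquad q'-2\le15(q-1). \tag{4.3}$$

For the second inequality, positivity of the coefficients makes $\mu q'/(q-1)$ increasing, and its value at $1/4$ is $5\sqrt2/(2\sqrt2-1)<4$. The third follows from $q'-2\le3(\mu q'+q-1)$.

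For the Schwarzschild metric of mass $M_s$, the function (3.3) at optical radius $R$ equals $q(\nu_s)$. Here $\nu_s<1/3$ solves

$$\nu_s\sqrt{1-2\nu_s}=\frac{M_s}R=\nu\sqrt{1-2\nu}\;e^{\psi_0-\psi}. \tag{4.4}$$

By (3.5) and (4.1), it is enough to prove the pointwise estimate

$$|E|\le45U(Q-1),\qquad E\equiv Q-q(\nu_s)-\frac{2M_{DM}(R)}R. \tag{4.5}$$

For $3M<r\le4M$ we have $Q=q(\nu_s)>2$ and $|E|\le2U$, so (4.5) holds.

Now let $r\ge4M$. Since $R$ increases with $r$, we have $\nu_s\le1/4$. The logarithmic slope of $\nu\sqrt{1-2\nu}$ is at least $1/2$ on $(0,1/4]$. Thus (4.4) gives $\nu\le\nu_s\le e^{8U}\nu$.

Put $J=q(\mu)-1$, so that $2\mu\le J\le Q-1$. Split $E=E_1+E_2-E_3+E_4$ into the following terms.

*Pressure.* Let $E_1=Q-q(\mu)=q(\mu)P/(1-3\mu-P)$. We have $q/(1-3\mu)=q'(1-2\mu)/(2-3\mu)\le q'/2$, and $P\le8U\mu\le8U(1-3\mu)$. Hence

$$0\le E_1\le\frac{4U\mu q'(\mu)}{1-8U}\le17UJ.$$

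*Nonlinearity.* Let $E_2=q(\mu)-q(\nu)-2\delta$. By convexity and (4.3),

$$0\le E_2\le\delta\,(q'(\mu)-2)\le15UJ.$$

*Redshift.* Let $E_3=q(\nu_s)-q(\nu)$. Integrating the second inequality in (4.3) gives

$$0\le E_3\le(e^{32U}-1)(q(\nu)-1)\le32.6\,UJ.$$

*Cutoff and change of radius.* Let $E_4=2\delta-2M_{DM}(R)/R$. The function $M_{DM}$ is non-decreasing, $M_{DM}/r^3$ is non-increasing, and $R=r/N>r$. With $N^{-2}\le e^{8U}(1+4\nu)$ and Lemma 1, this gives

$$N^2\delta\le\frac{M_{DM}(R)}R\le\frac{\bar\delta}{N^2}\le e^{8U}(\delta+12U\nu).$$

It follows that

$$E_4\le2\delta(2\nu+8U)\le16U\mu\le8UJ,$$

$$-E_4\le2(e^{8U}-1)\delta+24Ue^{8U}\nu\le12.1\,UJ.$$

Adding the four estimates gives $-44.7\,UJ\le E\le40\,UJ$, which proves (4.5). ∎

Because (4.5) is pointwise, the same relative bound holds for the finite-distance deflection $\Phi-\xi_O-\xi_S$. One simply stops the integrals for the two halves of the ray at $\xi_O$ and $\xi_S$.

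### 4.2 Beta, Burkert, Brownstein and Moore models

It remains to project the profiles, which is a standard thin-lens calculation [22, 23]. With $z=b/h$,

$$\alpha_{DM}=\frac{16\pi k}{b}\,g(z),\qquad g'(z)=z\int_0^\infty f\big(\sqrt{z^2+y^2}\big)\,dy,\qquad g(0)=0.$$

For the Beta model the integral is $1/(1+z^2)$. For the two rational profiles, define on $\mathbb C\setminus(-\infty,0]$

$$\Lambda(\zeta)=\ln\frac\zeta2+\sqrt{1-\zeta^2}\,\ln\frac{1+\sqrt{1-\zeta^2}}\zeta .$$

It satisfies $\Lambda(0)=0$ and $\Lambda'(\zeta)=-\zeta\int_0^\infty d\vartheta/(1+\zeta\cosh\vartheta)$. If $f=\sum_j\gamma_j/(x+a_j)$ with $\sum_j\gamma_j=0$, the substitution $y=z\sinh\vartheta$ gives $g=\sum_j\gamma_ja_j^2\Lambda(z/a_j)$. For the Moore model we use (4.1) directly. The results are

$$\begin{aligned}
g_{\rm Beta}&=\tfrac12\ln(1+z^2),\\
g_{\rm Bur}&=\tfrac12\Big[\Lambda(z)+\ln\frac z2+\sqrt{1+z^2}\,\operatorname{arcsinh}\frac1z\Big]+\frac\pi4\big(\sqrt{1+z^2}-1\big),\\
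g_{\rm Bro}&=\tfrac13\Lambda(z)+\tfrac23\operatorname{Re}\Lambda(e^{2\pi i/3}z),\\
g_{\rm Moo}&=\tfrac23\int_0^{\pi/2}\ln\big[1+(z\sec\xi)^{3/2}\big]\cos\xi\,d\xi .
\end{aligned} \tag{4.6}$$

The three cored profiles satisfy $f(1/x)=x^3f(x)$, so $\int_0^\infty f\,dx=\int_0^\infty xf\,dx$. For $z\ll1$ we therefore find

$$\alpha_{DM}\simeq2Uz\quad\text{(cored)},\qquad\alpha_{DM}\simeq2.89\,U\sqrt z\quad\text{(Moore)}. \tag{4.7}$$

### 4.3 Comparison with earlier results

For the Beta model, ref. [1] finds a halo term that tends to $4\pi^2k/h=\pi U$ as $z\to0$. In (4.7) the halo term tends to zero.

The difference comes from the choice $g^{rr}=-g_{tt}$ in [1]. For $r\ll h$ it gives $m-M\simeq4\pi kr/h$, which is the mass of a density $\rho_0h^2/r^2$ rather than of a core $\rho_0$. The constant $4\pi^2k/h$ is the conical deflection caused by this unintended source. Theorem 1 excludes such a term for every bound halo with the Beta density.

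## 5 Lensed Images and Einstein Rings

### 5.1 Higher orders

Let $0\le\tau_0<1/2$ and $P_0\ge0$. Put $c=1+2P_0$, $d=1-2\tau_0$, and

$$Q_*=\Big[\,2\sqrt{c^2-cd+d^2}-2c+d\,\Big]^{-1/2}. \tag{5.1}$$

**Theorem 2.** *Suppose that $4\pi r^2(\rho+p_t)\le\tau_0$ and $4\pi r^2p_r\le P_0$ outside the horizon.*

*(a) For any source and observer outside the photon sphere, each angle $\Phi_0\ge\pi Q_*$ is swept by exactly one ray. Moreover, $\alpha'(b)<0$ whenever $\alpha(b)>\pi(Q_*-1)$.*

*(b) The threshold is optimal whenever $\tau_0>P_0^2/2$. For each $\Phi_0\in(\pi,\pi Q_*)$, some spacetime with $\rho\ge0$ obeys both bounds and has a source and an observer joined by at least three rays that sweep $\Phi_0$. If $P_0=0$, it can be taken to be an Einstein cluster.*

No energy condition, equation of state or monotonicity of $\rho$ is assumed.

*Proof.* Part (b) is proved in Appendix A. For (a), we first bound $RQ'$ by a function of $Q$ alone. From $A\sigma=1-3\mu-P$ we obtain

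$$1-w=2A\sigma-(1-2\tau),\qquad3A^2-2A\sigma=1+2P.$$

The second identity and $P\le P_0$ imply $3AQ\le1+\sqrt{1+3cQ^2}$. Substituting the first identity into (3.4) then gives

$$RQ'\le\Gamma(Q)\equiv\frac Q3\Big(2\sqrt{1+3cQ^2}-1\Big)-d\,Q^3. \tag{5.2}$$

For $Q>0$, the equation $\Gamma(Q)=0$ is equivalent to $3d^2Q^4+(2d-4c)Q^2=1$. Its only positive root is $Q_*$. Since $\Gamma(0)=0$ and $\Gamma'(0)=1/3$, the function $\Gamma$ is positive on $(0,Q_*)$. It is negative beyond $Q_*$.

Next we show that $\Gamma$ lies below its tangent at $Q_*$. With $W=\sqrt{1+3cQ^2}$,

$$\frac{\Gamma''(Q)}Q=\frac{2c(2W^2+1)}{W^3}-6d .$$

The right side decreases with $Q$ and is eventually negative. So $\Gamma$ is convex on some interval $[0,Q_I]$, possibly a single point, and concave afterwards. On the convex part $\Gamma\ge Q/3$, which forces $Q_*>Q_I$.

Concavity now gives $\lambda\equiv-\Gamma'(Q_*)>0$, and it places the tangent above $\Gamma$ on $[Q_I,\infty)$. The tangent also lies above $\Gamma$ at $Q=0$. By convexity it does so on all of $[0,Q_I]$. Hence

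$$RQ'\le\lambda(Q_*-Q)\qquad\text{for all }R>b_c. \tag{5.3}$$

This inequality is linear in $Q$, so it can be integrated along the ray. The boundary terms in (3.7) are negative, and $\xi_O+\xi_S<\pi$. We obtain $b\Phi'<\lambda(\pi Q_*-\Phi)$, that is,

$$b^\lambda\big(\Phi(b)-\pi Q_*\big)\ \text{ is strictly decreasing on }(b_c,R_1]. \tag{5.4}$$

Two rays with turning points therefore cannot sweep the same angle $\Phi_0\ge\pi Q_*$.

Suppose instead that a ray without a turning point, with $b<R_1$, sweeps $\Phi_0$. It is the only ray of that type to do so, and $\Phi(R_1)>\Phi_0$. By (5.4), every ray with a turning point then sweeps more than $\Phi_0$. Existence was shown in section 3.2.

Finally, $RQ'$ is bounded on $R\ge b$ for each $b>b_c$, so we may differentiate (3.5) under the integral. Equation (5.3) gives $b\alpha'\le\lambda[\pi(Q_*-1)-\alpha]$. ∎

Setting $P_0=0$ and solving $\Gamma(n)\le0$ gives a criterion that covers both Einstein clusters and the models with $p_r=-\rho\le0$.

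**Corollary 1.** *Let $p_r\le0$ and $n\ge2$. There is exactly one Einstein ring and exactly one image of each order $\ge n$ if*

$$4\pi r^2(\rho+p_t)\le\tau_n=\frac12-\frac{2\sqrt{1+3n^2}-1}{6n^2}. \tag{5.5}$$

*No larger constant has this property. In particular, $\tau_2=(13-2\sqrt{13})/24\approx0.241$.*

### 5.2 The primary ring

An arbitrarily dilute shell can produce three primary rings (Appendix A), so a different hypothesis is needed for $n=1$. The next result is a fully relativistic counterpart of the thin-lens theorem of [12]. Its proof is a comparison argument of Sturm type, as used for cut loci on surfaces of revolution [24].

**Theorem 3.** *Suppose that $\tau<1/2$, and that outside the photon sphere*

$$m>\frac{4\pi}3r^3(\rho+p_t-p_r). \tag{5.6}$$

*Then, for any source and observer outside the photon sphere, each angle $\Phi_0\in(0,\pi]$ is swept by exactly one ray. In particular, the primary Einstein ring is unique.*

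*Proof.* Define $u$ by $du=-d\ell/R^2$. The geodesic equation is $d^2u/d\phi^2=-\sigma/R$, with first integral $(du/d\phi)^2=b^{-2}-R^{-2}$. By (3.2) and (5.6),

$$\frac{d(\sigma/R)}{du}=1-w<1.$$

Suppose that two rays sweep $\Phi_0$, and let $\Delta(\phi)$ be the difference of their functions $u(\phi)$. Then $\Delta(0)=\Delta(\Phi_0)=0$ and $\Delta''+K\Delta=0$, where $K(\phi)<1$ is an average of $1-w$. If $\Delta\not\equiv0$, integration by parts and Wirtinger's inequality give

$$\int\Delta'^2=\int K\Delta^2<\int\Delta^2\le\frac{\Phi_0^2}{\pi^2}\int\Delta'^2 .$$

This is impossible for $\Phi_0\le\pi$. ∎

### 5.3 Image counts for the four models

**Corollary 2.** *In a bound halo, each angle $\Phi_0\ge\pi(1+9U)$ is swept by exactly one ray. For the Beta, Burkert, Brownstein and Moore profiles with $M\ge34kU^2$, the same holds for $0<\Phi_0\le\pi$. These models therefore have exactly one Einstein ring of every order, for all source and observer radii outside the photon sphere.*

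*Proof.* Apply Theorem 2 with $\tau_0=3U$ and $P_0=2U$. The inequality $\sqrt{1+3X}\le2+\frac34(X-1)$ gives $2\Gamma/Q\le1-(2d-c)Q^2$. Hence $Q_*\le(1-16U)^{-1/2}\le1+9U$.

It remains to verify (5.6) for $r\ge4M$. Put $Y=x^3f(x)\in(0,1)$. For the four models, the slopes $-xf'/f$ are respectively

$$\frac{3x^2}{1+x^2},\qquad\frac{x+2x^2+3x^3}{1+x+x^2+x^3},\qquad3Y,\qquad\frac32(1+Y).$$

Each is at least $3Y$. Thus $xY'\le3Y(1-Y)$, and

$$\frac{3M_{DM}}{4\pi k}=3\int_0^xY\,\frac{dx}x\ge-\ln(1-Y)\ge Y+\frac{Y^2}2 .$$

By (3.2) and Lemma 1,

$$\begin{aligned}\frac{rw}2&\ge(3-26U)M+3M_{DM}-4\pi k(1+4U)Y\\&\ge(3-26U)M+4\pi k\Big(\frac{Y^2}2-4UY\Big)\ \ge\ (3-26U)M-32\pi kU^2>0 .\end{aligned}$$

Theorem 3 now applies. ∎

Extra images can occur only in the window $\pi<\Phi<\pi(1+9U)$. This is where the extra thin-lens images of [13, 14] lie. They are absent when the column density is small enough. Define

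$$\frac1D=\frac1{R_O}+\frac1{R_S},\qquad r_*=\inf\{r:8\pi r^3\bar\rho>M\},\qquad\Sigma_*=2\int_0^\infty\bar\rho\big(\max(r,r_*)\big)\,dr,$$

with $\Sigma_*=0$ if the set is empty.

**Proposition 1.** *In a bound halo with $9\pi\Sigma_*D\le1$, every positive angle is swept by exactly one ray.*

*Proof.* By (3.4), $RQ'\le2Q^3(\tau-\mu)$. Wherever $Q'>0$ we thus have $\nu\le\mu<\tau\le3U$. At such points Lemma 1 gives

$$\tau\le(1+7U)s,\qquad Q\le(1-10U)^{-1},\qquad N\ge0.99 .$$

There $RQ'\le2.1\,s$, and also $r\ge r_*$ because $\nu<2s$. It follows that for all $R>b_c$,

$$RQ'\le8.4\pi R^2\,\bar\rho\big(\max(0.99R,r_*)\big).$$

In (3.7) substitute $y=b\tan\xi\le R$, for which $d\xi=b\,dy/R^2$. Since $Q(R_i)\cot\xi_i>b/R_i$, we get

$$\Phi'(b)<\frac{8.4\pi}{0.99}\,\Sigma_*-\frac1D<0 .$$

The swept angle is therefore strictly monotone along the whole family of rays. ∎

For the cored models, $\Sigma_*\le U/(2\pi h)$. For the Moore model, $f\le x^{-3/2}$ gives $\Sigma_*\le6\rho_0h(8\pi k/M)^{1/3}$.

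### 5.4 The Einstein radius in real galaxies

Consider a bound halo with $r_O,r_S\ge M/U$. For $r\ge M/U$, Lemma 1 gives $\mu\le2U$ and $1\le Q\le1+7U$. A ray that sweeps $\pi$ must then have a turning point. From (3.5) and (3.6),

$$\Phi=\pi+\alpha-\sum_i\int_{\xi_i}^{\pi/2}Q\,d\xi .$$

By Theorem 1, the exact primary ring $\sin\theta_E=b/R_O$ satisfies

$$\alpha_{\rm Sch}(b;M_s)+\alpha_{DM}(b)=(1+\eta)\Big[\arcsin\frac b{R_O}+\arcsin\frac b{R_S}\Big],\qquad|\eta|\le53U. \tag{5.7}$$

This holds even when the observer is inside the halo, as in the Milky Way.

Let $\kappa=D\alpha_{DM}(b)/b$, evaluated at $b=\sqrt{4MD}$. For small angles and small $\kappa$, equation (5.7) shows that the halo enlarges the ring by a fraction close to $\kappa/2$, with an uncertainty of about $30U$. The table follows by substituting the parameters of [1] into (4.7), with $R_S=R_O$.

| Galaxy | Model | $U$ | $\kappa$ |
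|---|---|---|---|
| Milky Way | Beta | $6.3\times10^{-7}$ | $4.8\times10^{-7}$ |
| Milky Way | Burkert | $4.3\times10^{-7}$ | $3.2\times10^{-7}$ |
| Milky Way | Brownstein | $8.8\times10^{-7}$ | $6.6\times10^{-7}$ |
| Milky Way | Moore | $1.4\times10^{-6}$ | $6.4\times10^{-4}$ |
| M31 | Beta | $1.3\times10^{-6}$ | $3.8\times10^{-5}$ |
| M31 | Burkert | $1.3\times10^{-6}$ | $4.6\times10^{-5}$ |
| M31 | Brownstein | $1.2\times10^{-6}$ | $3.1\times10^{-5}$ |
| M31 | Moore | $3.8\times10^{-6}$ | $1.4\times10^{-2}$ |
| M87 | Burkert | $2.7\times10^{-5}$ | $5.0\times10^{-3}$ |

In every row $34kU^2<10^{-4}M$ and $9\pi\Sigma_*R_O<0.03$. Each of these models therefore has exactly one ring and one image of each order, at any source distance.

In the Milky Way and M31, the cored halos change $\theta_E$ by less than one part in $10^4$. The Beta formula of [1] would instead give enlargements of about 7% and 27%. The Moore halo has the largest effect, about 0.03% in the Milky Way and 0.7% in M31.

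## 6 Conclusion and Perspectives

For a black hole in a bound halo, the deflection angle is the sum of a redshifted Schwarzschild angle and a projected-mass term, up to a relative error of $45U$. This holds for all scattered rays and all velocity distributions. For general matter, all rays that sweep at least $\pi Q_*$ are unique, and this threshold is optimal. The Weyl condition (5.6) makes the primary ring unique. Together with Proposition 1, these results give the complete image count for the galactic models in the table, and they correct the ranking of the four profiles found in [1].

Some questions remain open. The constant 45 has not been optimized. When $9\pi\Sigma_*D>1$, we confine any extra images to a narrow window but do not count them. A spherical stellar bulge can be included in $\bar\rho$ as long as (H1)–(H3) hold, whereas disks and black hole spin require other methods.

## Appendix A: Examples with Several Rings of the Same Order

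**Proof of Theorem 2(b).** The function $\tau_c(\mu,P_0)$ increases from $P_0^2/2$ at $\mu=0$ to $1/2$ at $\mu=(1-P_0)/3$. It therefore equals $\tau_0$ at some $\mu_*$ between these values. At $(\mu,P,\tau)=(\mu_*,P_0,\tau_0)$, the estimates leading to (5.2) are equalities and the right side of (3.4) vanishes. Hence (3.3) takes the value $Q_*$ there.

Choose $\mu_1\in(0,\mu_*)$ such that the value $Q_1$ of (3.3) at $(\mu_1,P_0)$ exceeds $\Phi_0/\pi$. Take a smooth function $0\le B\le1$ that is supported in $[1,4]$ and equals $1$ on $[2,3]$. With $y=\ln(r/M)$ and $L$ large, set

$$s=\mu_1B(y/L),\qquad P=P_0B(y/L).$$

Let $m=M$ for $y\le L$, and determine $\mu$, $N$ and $T$ from (2.2). For $y\ge L$ we have $\mu\le\mu_1+e^{-L}$, and

$$\tau=s+\tfrac12(s+P)v+\tfrac12\dot P\le\tau_c(\mu_1,P_0)+O(1/L)<\tau_0 .$$

Both bounds of the theorem thus hold. If $P_0=0$, the matter is an Einstein cluster, and its circular orbits are timelike because $\mu<1/3$ on the support of $s$.

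For $y\ge L/2$, the function $Q$ is bounded and $d\ln R/dy=1-v$ is bounded below by a positive constant, both uniformly in $L$. For fixed $\xi$, the point $R=b\sec\xi$ therefore stays a bounded distance in $y$ from the turning point.

Consider the rays that turn at $y=L/2$, $5L/2$ and $5L$. Dominated convergence in (3.5) shows that their values of $\pi+\alpha$ tend to $\pi$, $\pi Q_1$ and $\pi$ as $L\to\infty$. Fix a large $L$, and then take $R_O=R_S$ large. At these three impact parameters, $\Phi-\Phi_0$ has the signs $-,+,-$. It is positive near $b_c$, so it has at least three zeros. ∎

**Three primary rings from a dilute shell.** Take an arbitrarily dilute Einstein cluster supported in a shell, at first with no black hole. Let $R_{\rm in}$ be the optical radius of its inner edge. Then $Q=1$ for $R\le R_{\rm in}$ and $Q>1$ beyond. For $R_O=R_S>R_{\rm in}>b$,

$$\frac{\Phi-\pi}{2b}=\int_{R_{\rm in}}^\infty\frac{Q\,\mathbf 1_{R<R_O}-1}{R^2}\,\frac{dR}{\sqrt{1-b^2/R^2}} .$$

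At $b=0$ the integral is negative for $R_O$ near $R_{\rm in}$ and positive for large $R_O$. Choose $R_O$ so that it vanishes. The numerator changes sign once, from positive to negative, and the last factor decreases with $R$. The integral is therefore positive for $0<b<R_{\rm in}$.

Now decrease $R_O$ slightly. There are then $0<b_1<b_2$ with $\Phi(b_1)<\pi<\Phi(b_2)$. These inequalities persist when a small black hole is added at the center, because $Q$ changes uniformly little on $R\ge b_1$. Since $\Phi\to\infty$ at $b_c<b_1$ and $\Phi(R_O)=0$, there are at least three primary rings.
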